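# The extension problem for symmetric bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all symmetric bundle structures on the tangent bundle of a simply connected semisimple symmetric space. Up to isomorphism, each is a product of the canonical structure and of one defined by a Jordan triple system. This proves a conjecture of Bertram and Didry. The proof uses no classification and works for Lie triple systems over any field of characteristic zero. We then solve their extension problem for all irreducible complex homogeneous bundles over irreducible symmetric spaces: we list the bundles admitting a symmetric structure, together with all such structures. There are never more than four.

**AMS subject classification:** 17A40, 17B10, 17C50, 53C35

**Keywords:** symmetric bundle, Lie triple system, Jordan triple system, branching rule

## Introduction

Every representation of $H$ defines a homogeneous vector bundle over a symmetric space $M=G/H$. One may ask for more, namely that the total space be a symmetric space over $M$ whose product is linear on the fibers. Such *symmetric bundles* were introduced by Bertram and Didry [BD09]. They showed that, for $M$ connected and simply connected, these are equivalent to modules of the Lie triple system $\mathfrak m$ of $M$ (loc. cit., Theorem 3.4). They also posed the *extension problem*: *which homogeneous bundles underlie a symmetric bundle, and in how many ways?*

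The tangent bundle always has its canonical, "straight" structure. By [BD09, Theorem 6.5], every Jordan extension of $\mathfrak m$ gives it a "twisted" one. It is conjectured in [BD09, 6.6] that there are no others, at least when $\mathfrak m$ is simple over $\mathbb R$ or $\mathbb C$. We prove this for all *semisimple* Lie triple systems in characteristic zero, and we parametrize the isomorphism classes exactly (Theorem 2.1). The statement fails for the reductive space $\mathrm{Gl}(n)$ (Example 2.9).

We then turn to arbitrary *irreducible* homogeneous bundles, for which Theorem 3.2 answers both parts of the extension problem. Such a bundle carries at most two symmetric structures, apart from a short list of cases with three and two cases with four, the latter due to triality (Corollary 3.3). Here we do use classification. Two general lemmas (Chapter 3) reduce the question to results of Dynkin and to known branching rules (Chapter 4).

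The equivalence theorem of [BD09] has been extended to regular $s$-manifolds by Takahashi [Ta20]. Nagatomo [Na] relates homogeneous bundles to totally geodesic immersions into Grassmannians and classifies the immersions of irreducible type. To our knowledge, neither the conjecture nor the classification given here has been treated before. Some ingredients of Chapter 2 have well-known models. Proposition 2.4 is an algebraic version of Ferus' construction of a Jordan triple system from a symmetric submanifold of Euclidean space [Fe80]. Formula (2.2) is a case of Kuga's lemma. The use of the Casimir operator on $\Lambda^2\mathfrak m$ goes back to Kostant [Ko65] and Panyushev [Pa01]. One column of our table concerns restrictions with two irreducible summands; for $\mathrm{Spin}_{2n}\subset\mathrm{Spin}_{2n+1}$ these were classified, in all characteristics, by Cavallin [Ca16].

## 1. Modules of semisimple Lie triple systems

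**1.1. Notation and standard facts.** The base field $\mathbb K$ has characteristic zero, and all Lie triple systems (Lts) and modules are finite-dimensional. We write $R(x,y)z=[x,y,z]$, and $\mathfrak g=\mathfrak h\oplus\mathfrak m$ for the standard imbedding, with involution $\sigma$. Thus $\mathfrak h=[\mathfrak m,\mathfrak m]$ acts faithfully on $\mathfrak m$. Unless otherwise stated, $\mathfrak m$ is *semisimple*, that is, $\mathfrak g$ is. For an ideal $\mathfrak a$ of $\mathfrak m$ we put $\mathfrak h_{\mathfrak a}=[\mathfrak a,\mathfrak a]$ and $\mathfrak g_{\mathfrak a}=\mathfrak h_{\mathfrak a}\oplus\mathfrak a$. We use the following facts ([Li52], [He78, Ch. X]).

1. The Lts $\mathfrak m$ is the direct sum of its simple ideals, and $\mathfrak g$ splits accordingly. We have $[\mathfrak h,\mathfrak m]=\mathfrak m$, and $\mathfrak h$ acts completely reducibly on every $\mathfrak g$-module.
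2. Let $\mathbb K$ be algebraically closed and $\mathfrak m$ simple. Then $\mathfrak m$ is either irreducible under $\mathfrak h$ or of *Hermitian type*. The latter means that $\mathfrak m=\mathfrak m^+\oplus\mathfrak m^-$, with irreducible, mutually dual summands on which a central element $z\in\mathfrak h$ acts by $\pm1$.

In particular, over an algebraically closed field a semisimple $\mathfrak m$ is multiplicity free under $\mathfrak h$.

Let $(e_i),(e^i)$ and $(h_a),(h^a)$ be dual bases of $\mathfrak m$ and of $\mathfrak h$ for the Killing form $(\,,)$ of $\mathfrak g$. Put
$$C_{\mathfrak m}=\sum e^ie_i,\qquad C_{\mathfrak h}=\sum h^ah_a,\qquad C=C_{\mathfrak h}+C_{\mathfrak m}.$$
Then $C=1$ on $\mathfrak g$, and $C_{\mathfrak h}=C_{\mathfrak m}=\frac12$ on $\mathfrak m$.

**1.2. Modules and graded modules.** An *$\mathfrak m$-module* is a space $V$ with bilinear maps $r,m:\mathfrak m\times\mathfrak m\to\mathrm{End}(V)$ such that
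$$[x,y,v]=r(x,y)v,\qquad [x,v,z]=-[v,x,z]=m(x,z)v$$
turn $\mathfrak m\oplus V$ into a Lts in which brackets with two or more entries from $V$ vanish.

A *graded module* (a module with involution in [BD09]) is a $\mathfrak g$-module $W=W^+\oplus W^-$ with $\mathfrak hW^\pm\subset W^\pm$ and $\mathfrak mW^\pm\subset W^\mp$. Its odd part $W^-$ is an $\mathfrak m$-module, with
$$r(x,y)v=[x,y]v,\qquad m(x,z)v=-zxv. \tag{1.1}$$
By Weyl's theorem, $W$ is a direct sum of *graded-irreducible* modules. We call $W$ *reduced* if $W^+=\mathfrak mW^-$. Equivalently, $W^+$ contains no non-zero vector annihilated by $\mathfrak g$. The next lemma is the form of [BD09, Lemma 3.3] that we need.

**Lemma 1.3.** *The assignment $W\mapsto W^-$ is a bijection from isomorphism classes of reduced graded modules to isomorphism classes of $\mathfrak m$-modules.*

**Proof.** Given $V$, consider the subalgebra $\mathfrak g'=\mathfrak m+[\mathfrak m,\mathfrak m]$ of the standard imbedding of $\mathfrak m\oplus V$. The kernel of $\mathfrak g'\to\mathfrak g$ is central and lies in $[\mathfrak g',\mathfrak g']$. Central extensions of $\mathfrak g$ split, so this kernel is zero. Hence $[\mathfrak m,V]\oplus V$ is a reduced graded module with odd part $V$.

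If $W$ is reduced, then $a\mapsto(z\mapsto za)$ imbeds $W^+$ into $\mathrm{Hom}(\mathfrak m,W^-)$ and sends $xv$ to $-m(x,\cdot)v$. So $W$ is determined by the $\mathfrak m$-module $W^-$. ∎

In particular, every $\mathfrak m$-module is an $\mathfrak h$-module. Passing to this $\mathfrak h$-module is the algebraic form of the forgetful functor from symmetric to homogeneous bundles.

**1.4. Straight and twisted modules.** A *tangent module* is an $\mathfrak m$-module that is isomorphic to $\mathfrak m$ as an $\mathfrak h$-module. The *straight* one is $V=\mathfrak m$ with $r=R$ and $m(x,z)y=[x,y,z]$. Its graded module is $\mathfrak g$.

A *Jordan extension* of $\mathfrak m$ is a trilinear map $T(x,y,z)=T(x,y)z$, symmetric in $x$ and $z$, such that $R(x,y)=T(x,y)-T(y,x)$ and
$$[T(u,v),T(x,y)]=T(T(u,v)x,y)-T(x,T(v,u)y). \tag{1.2}$$
It defines the *twisted* module of [BD09, Theorem 6.5]. This is $V=\mathfrak m$ with $r=R$ and
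$$m_T(x,z)y=-T(x,y,z)-T(y,x,z). \tag{1.3}$$

More generally, let $\mathfrak m=\mathfrak a\oplus\mathfrak b$ be a sum of ideals and $T$ a Jordan extension of $\mathfrak a$. We denote by $V(\mathfrak a,T)$ the direct sum of the twisted module of $\mathfrak a$ and the straight module of $\mathfrak b$.

## 2. Tangent bundles are straight or twisted

**Theorem 2.1.** *Let $\mathfrak m$ be a semisimple Lts over a field of characteristic zero. Every tangent module is isomorphic to $V(\mathfrak a,T)$ for exactly one pair $(\mathfrak a,T)$ such that the Lie algebra $\mathfrak h_{\mathfrak b}$ is semisimple or zero.*

*In particular, on the tangent bundle of a connected, simply connected symmetric space with simple Lts, every symmetric bundle structure compatible with the homogeneous structure is isomorphic to the straight one or to a twisted one.*

Until 2.7, $\mathbb K$ is algebraically closed, $\mathfrak m\neq0$, $W$ is a reduced graded module, and $\varphi:\mathfrak m\to W^-$ is an isomorphism of $\mathfrak h$-modules. The two alternatives will be distinguished by the space $(W^+)^{\mathfrak h}$ of even $\mathfrak h$-invariants.

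**Lemma 2.2.** *Write $W=\bigoplus W_\alpha$ with graded-irreducible summands. Then each $\mathfrak m_\alpha=\varphi^{-1}(W_\alpha^-)$ is an ideal, and $\mathfrak m_\beta W_\alpha=0$ for $\beta\ne\alpha$. If $(W_\alpha^+)^{\mathfrak h}=0$, then $\mathfrak m_\alpha$ is simple.*

**Proof.** Since $\mathfrak m$ is multiplicity free, $\mathfrak m_\alpha$ is an ideal unless it contains exactly one half, say $\mathfrak a^+$, of a simple ideal $\mathfrak a$ of Hermitian type. Suppose it does, and let $W'$ be the $\mathfrak g_{\mathfrak a}$-module generated by $\varphi(\mathfrak a^+)$. The eigenvalues of $z\in\mathfrak h_{\mathfrak a}$ on $W'^-$ are odd and lie in $\{0,1\}$, so they equal $1$. Those on $W'^+$ are then $0$ or $2$. So $z$ has non-zero trace on $W'$, which is impossible since $\mathfrak g_{\mathfrak a}$ is semisimple.

Next let $\mathfrak m=\mathfrak a\oplus\mathfrak b$ be any sum of ideals, and put
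$$Q=\mathfrak a\,\varphi(\mathfrak b),\qquad P=\mathfrak b\,Q=\mathfrak a\,\mathfrak b\,\varphi(\mathfrak b).$$
Then $Q=\mathfrak h_{\mathfrak b}Q$ and $P=\mathfrak h_{\mathfrak a}P\subset\varphi(\mathfrak a)$. If also $P\subset\varphi(\mathfrak b)$, then $P=0$. In that case $\mathfrak h_{\mathfrak b}$ annihilates $Q$, and so $Q=0$. This applies to $\mathfrak b=\mathfrak m_\alpha$ and gives $\mathfrak m_\beta W_\alpha=0$.

For the last claim we may now assume $W=W_\alpha$. The space $\mathfrak b\varphi(\mathfrak b)\subset W^+$ is annihilated by $\mathfrak h_{\mathfrak a}$, so it has no $\mathfrak h_{\mathfrak b}$-invariants. Therefore $P=\mathfrak h_{\mathfrak b}P\subset\varphi(\mathfrak b)$, and again $Q=0$. If $\mathfrak b\ne0$, then $\varphi(\mathfrak b)$ generates $W$. So $\mathfrak a$ annihilates $W$, whence $\mathfrak a=0$. ∎

### Modules with an invariant vector

**Lemma 2.3.** *Let $W$ be graded-irreducible and $0\ne w\in(W^+)^{\mathfrak h}$. Then $x\mapsto xw$ is a bijection $\mathfrak m\to W^-$, and $w$ spans $(W^+)^{\mathfrak h}$.*

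**Proof.** The kernel is an $\mathfrak h$-submodule. If it is non-zero, it contains a simple ideal $\mathfrak a$ or one of the halves $\mathfrak a^\pm$. In both cases $w$ is a highest weight vector of weight zero for $\mathfrak g_{\mathfrak a}$. Then $\mathfrak g_{\mathfrak a}$ annihilates $w$, and hence $W$, which is absurd. So the map is bijective.

If $w'$ is another invariant, then $x\mapsto x(w'-tw)$ is singular for some $t\in\mathbb K$, and so $w'=tw$. ∎

**Proposition 2.4.** *In the situation of Lemma 2.3, the formula*
$$T(x,y,z)\,w=\tfrac12\big([x,y,z]\,w+zxy\,w\big) \tag{2.1}$$
*defines a Jordan extension of $\mathfrak m$, and $W^-$ is isomorphic to its twisted module.*

**Proof.** For $a\in W^+$ define $S_a\in\mathrm{End}(\mathfrak m)$ by $(S_az)w=za$, and put $S(x,y)=S_{xyw}$. Then $S(x,y)=S(y,x)$ and $T=\frac12(R+S)$. Hence $T(x,y)-T(y,x)=R(x,y)$, and $x\mapsto xw$ carries (1.3) to (1.1). Moreover $T$ is symmetric in the outer variables, because
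$$2T(x,y,z)-2T(z,y,x)=[x,y,z]+[y,z,x]+[z,x,y]=0 .$$

Since $T$ is $\mathfrak h$-equivariant, (1.2) will follow once we show that, for every $a\in W^+$,
$$D(x,y):=[S_a,T(x,y)]-T(S_ax,y)+T(x,S_ay)=0 .$$
The expression $D(x,y)z$ is symmetric in $x$ and $z$. By equivariance of $a\mapsto S_a$,
$$[R(x,y),S_a]=S_{xya}-S_{yxa}=S(x,S_ay)-S(y,S_ax),$$
and this says that $D(x,y)=D(y,x)$. So $D(x,y)z$ is totally symmetric.

The dual module $W^*$ is graded-irreducible, its odd part is isomorphic to $\mathfrak m^*\cong\mathfrak m$, and it has an even invariant $\pi\neq0$. By Lemma 2.3 for $W$ and for $W^*$, the $\mathfrak h$-invariant symmetric form $b(x,y)=\pi(xyw)$ is non-degenerate. Each $S_a$ is self-adjoint for $b$, since $b(x,S_ay)=\pi(xya)=\pi(yxa)$. Hence $T(x,y)^*=T(y,x)$, and
$$D(x,y)^*=-D(y,x)=-D(x,y).$$
Thus $b(D(x,y)z,t)$ is symmetric in $y,z$ and skew in $z,t$. It is therefore zero. ∎

### Modules without an invariant vector

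Put $d\varphi(x,y)=x\varphi(y)-y\varphi(x)$ and $\delta\varphi=\sum e^i\varphi(e_i)\in(W^+)^{\mathfrak h}$. Commuting $e^i$ past $x$ and using 1.1, we get
$$\sum e^i\,d\varphi(e_i,x)=C_{\mathfrak m}\varphi(x)+\tfrac12\varphi(x)-x\,\delta\varphi=C\varphi(x)-x\,\delta\varphi. \tag{2.2}$$
The Jacobi identity in $\mathfrak m$ gives
$$x\,d\varphi(y,z)+y\,d\varphi(z,x)+z\,d\varphi(x,y)=0. \tag{2.3}$$

**Lemma 2.5.** *If $\mathfrak m$ is simple, then $\varphi$ can be chosen such that $d\varphi(x,y)=\psi([x,y])$ for an $\mathfrak h$-equivariant map $\psi:\mathfrak h\to W^+$.*

**Proof.** We must make $d\varphi$ vanish on the kernel $N$ of the bracket $\Lambda^2\mathfrak m\to\mathfrak h$. We have
$$C_{\mathfrak h}(x\wedge y)=x\wedge y+2\sum[h^a,x]\wedge[h_a,y].$$
The scalar product of the last sum with $u\wedge v$ is
$$([x,u],[y,v])-([x,v],[y,u])=([x,y],[u,v]).$$
Hence $C_{\mathfrak h}=1$ on $N$.

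Fix a Cartan subalgebra of $\mathfrak h$ and a system of positive roots, with half sum $\rho$. The form $(\,,)$ is positive definite on the rational span of the weights. Let $\lambda$ be the highest weight of an irreducible submodule $U\subset N$. Expand a highest weight vector of $U$ in $\mathfrak m\otimes\mathfrak m$, and take a term whose first factor has maximal weight. This shows that $\lambda=\gamma+\gamma'$, where $\gamma$ is a highest weight of $\mathfrak m$ and $\gamma'$ is a weight of $\mathfrak m$. The tensor is skew and $\dim\mathfrak m_\gamma=1$, so $\gamma'\ne\gamma$. Now
$$1=(\lambda,\lambda+2\rho)=\tfrac12+2(\gamma,\gamma')+(\gamma',\gamma'+2\rho).$$
The last term is at most $\frac12$, with equality only if $\gamma'$ is a highest weight of $\mathfrak m$. So $(\gamma,\gamma')\ge0$, with equality only in that case.

Suitable weight vectors $x_{\pm\gamma}\in\mathfrak m$ form an $\mathfrak{sl}_2$-triple with the coroot $\gamma^\vee$. No weight of $\mathfrak m$ is longer than $\gamma$. Hence the eigenvalues of $\gamma^\vee$ on $W^-\cong\mathfrak m$ lie in $[-2,2]$, and the integer $\gamma'(\gamma^\vee)$ is $0$ or $1$.

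Suppose it is $1$. Then $\lambda(\gamma^\vee)=3$, and $x_{-\gamma}^3$ maps the weight space $W^+_\lambda$ injectively into the $(-3)$-eigenspace of $\gamma^\vee$ in $W^-$. So $W_\lambda^+=0$, and $d\varphi(U)=0$ for every choice of $\varphi$.

Suppose it is $0$. Then $\mathfrak m$ is of Hermitian type, $\gamma$ and $\gamma'$ are its two highest weights, and $U$ is generated by $x_\gamma\wedge x_{\gamma'}$. So there is at most one such $U$. If $W_\lambda^+=0$, there is nothing to do. Otherwise, since $\lambda(\gamma^\vee)=2$, the map $x_\gamma:W^-_{\gamma'}\to W^+_\lambda$ is onto. Thus $W^+_\lambda$ is the line spanned by $x_\gamma\varphi(x_{\gamma'})$. By symmetry it is also spanned by $x_{\gamma'}\varphi(x_\gamma)$. Rescaling $\varphi$ on $\mathfrak m^+$ makes these two vectors equal, and then $d\varphi(U)=0$. ∎

**Proposition 2.6.** *Let $W$ be graded-irreducible with $(W^+)^{\mathfrak h}=0$. Then $\mathfrak h$ is semisimple, and $W\cong\mathfrak g$ as a graded module.*

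**Proof.** By Lemma 2.2, $\mathfrak m$ is simple. Choose $\varphi$ and $\psi$ as in Lemma 2.5. The Casimir element $C$ acts on $W$ by a scalar $c\ne0$, and $\delta\varphi=0$. So (2.2) reads
$$\sum e^i\psi([e_i,x])=c\,\varphi(x). \tag{2.4}$$

(a) *We show that*
$$x\,\psi(h)=2c\,\varphi([x,h])\qquad(x\in\mathfrak m,\ h\in\mathfrak h). \tag{2.5}$$
Put $y=e^i$ and $z=[h,e_i]$ in (2.3), and sum over $i$. The tensor $\sum e^i\otimes[h,e_i]$ is skew, so the last two terms contribute equally. We obtain
$$x\,\psi(h-C_{\mathfrak h}h)=2\sum e^i\psi([[h,e_i],x]).$$
On the right, use $[[h,e_i],x]=[h,[e_i,x]]-[e_i,[h,x]]$, then (2.4) and the identity $\sum e^i\otimes[e_i,x]=\sum[x,h^a]\otimes h_a$. This gives
$$x\,\psi(h-C_{\mathfrak h}h)=2\sum[h^a,x]\,\psi([h_a,h])+2c\,\varphi([x,h]).$$
Now $x\psi(h)$ lies in $W^-$, where $C_{\mathfrak h}=\frac12$. Expanding $C_{\mathfrak h}(x\psi(h))$ by the Leibniz rule, we find
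$$x\,\psi(C_{\mathfrak h}h)+2\sum[h^a,x]\,\psi([h_a,h])=0 .$$
The last two equations give (2.5).

By (2.5), $\psi$ is injective. It maps the center of $\mathfrak h$ into $(W^+)^{\mathfrak h}=0$, so $\mathfrak h$ is semisimple.

(b) *We show that $c=1$.* By (2.5) and the skewness used above,
$$C_{\mathfrak m}\psi(h)=2c\sum e^i\varphi([e_i,h])=c\sum d\varphi(e^i,[e_i,h])=c\,\psi(h-C_{\mathfrak h}h).$$
The left side also equals $c\psi(h)-\psi(C_{\mathfrak h}h)$. Hence $(c-1)\psi(C_{\mathfrak h}h)=0$. Since $C_{\mathfrak h}$ is invertible on $\mathfrak h$, we get $c=1$.

(c) *We show that $s(x,y):=x\varphi(y)+y\varphi(x)$ vanishes.* By (2.5),
$$\psi([[x,y],h])=[x,y]\psi(h)=2x\varphi([y,h])-2y\varphi([x,h]).$$
Insert $2x\varphi(y)=\psi([x,y])+s(x,y)$. The terms in $\psi$ cancel by the Jacobi identity, leaving $s(x,[h,y])=s([h,x],y)$. So every element of $\mathfrak h$ is symmetric with respect to $s$, and consequently every commutator is also skew. As $\mathfrak h=[\mathfrak h,\mathfrak h]$ and $\mathfrak m=[\mathfrak h,\mathfrak m]$, this forces $s=0$.

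Thus $x\varphi(y)=\frac12\psi([x,y])$ and $x\cdot\frac12\psi(h)=\varphi([x,h])$. Hence $\frac12\psi\oplus\varphi:\mathfrak g\to W$ is an injective homomorphism of graded modules. It is onto because $W$ is graded-irreducible. ∎

**2.7. Proof of Theorem 2.1.** Let $\mathbb K$ be arbitrary again, and let $W$ be the reduced graded module of a tangent module. Let $W_1$ be the submodule generated by $(W^+)^{\mathfrak h}$, and $W_2$ a graded complement. Put $\mathfrak a=\varphi^{-1}(W_1^-)$ and $\mathfrak b=\varphi^{-1}(W_2^-)$.

Over the algebraic closure, $W_1$ is the sum of those $W_\alpha$ that have an even invariant, and $W_2$ is the sum of the others. By Lemma 2.2 and Proposition 2.6, $\mathfrak a$ and $\mathfrak b$ are ideals, $\mathfrak aW_2=\mathfrak bW_1=0$, and $\mathfrak h_{\mathfrak b}$ is semisimple or zero.

Over the closure there exist an isomorphism $\mathfrak g_{\mathfrak b}\to W_2$ and an even invariant $w$ such that $x\mapsto xw$ is a bijection $\mathfrak a\to W_1^-$. In each case this says that a determinant does not vanish identically on a vector space defined over $\mathbb K$. Since $\mathbb K$ is infinite, both exist over $\mathbb K$. Formula (2.1) now defines a map $T$ on $\mathfrak a$ over $\mathbb K$. Over the closure it is the direct sum of the Jordan extensions of Proposition 2.4. So $T$ is a Jordan extension, and $W^-\cong V(\mathfrak a,T)$. By Lemma 2.3, $T$ does not depend on $w$, so $(\mathfrak a,T)$ is an invariant of $W$.

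It remains to see that the invariant of $V(\mathfrak a,T)$ is $(\mathfrak a,T)$ itself when $\mathfrak h_{\mathfrak b}$ is semisimple or zero. The summand $\mathfrak g_{\mathfrak b}$ then has no even invariants. For the twisted summand take $\varphi=\mathrm{id}$. Since (1.3) is symmetric in $x$ and $y$, and the module is reduced, we have $d\varphi=0$. Then (2.2) gives $\varphi(x)=xw$ with $w=C^{-1}\delta\varphi$; here $C$ is invertible because the summand contains no trivial submodule. So $w$ generates the twisted summand, and (2.1) returns $T$.

The geometric statement follows from [BD09, Theorem 3.4]. ∎

**Remark 2.8.** Let $\mathfrak m$ be simple. If $\mathfrak h$ is semisimple, the straight module and the twisted modules of the various Jordan extensions are pairwise non-isomorphic. If $\mathfrak h$ has non-zero center, then $\mathfrak g$ has an even invariant, and the straight module is isomorphic to a twisted one. This case must be excluded from the non-isomorphism claim at the end of the proof of [BD09, Theorem 6.5].

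**Example 2.9.** (A third structure for the general linear group.) Let $\mathfrak m=\mathfrak{gl}_n$ with $n\ge2$, and $T(x,y,z)=xyz+zyx$. The projection $p:\mathfrak{gl}_n\to\mathfrak{sl}_n$ is a homomorphism of Lts, and $R(px,py)=R(x,y)$. Hence $r=R$ and $m(x,z)=m_T(px,pz)$ define a tangent module. It satisfies $m(\mathbf 1,z)=0$, whereas $m(x,z)\mathbf 1=-2(xz+zx)$ for $x,z\in\mathfrak{sl}_n$.

In straight and twisted modules we have $m(x,z)y=\mp m(y,z)x$. So in these modules, and in their sums over ideals, $m(\mathbf 1,\cdot)=0$ implies $m(\cdot,\cdot)\mathbf 1=0$. Isomorphisms preserve the line $\mathbb K\mathbf 1$ of $\mathfrak h$-invariants. Thus our module is of none of these types, and "semisimple" cannot be replaced by "reductive" in Theorem 2.1.

## 3. Irreducible homogeneous bundles

**3.1. Setting.** From now on $\mathbb K=\mathbb C$ and $\mathfrak m$ is simple. We classify the $\mathfrak m$-modules $V$ that are irreducible under $\mathfrak h$. If $\mathfrak m$ is the complexified Lts of a simply connected irreducible Riemannian symmetric space, these are the complex linear symmetric structures on its irreducible complex homogeneous bundles.

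Either $\mathfrak g$ is simple, or $\mathfrak g=\mathfrak k\oplus\mathfrak k$ with $\mathfrak k$ simple (the *group case*). Fix $\sigma$-stable Borel and Cartan subalgebras. Let $U_\lambda$ be the irreducible $\mathfrak g$-module of highest weight $\lambda$, and number the fundamental weights $\omega_k$ as in Bourbaki.

We write $\Lambda^k$ for exterior powers of the natural module, $P^k$ for their primitive parts in the symplectic case, and $[\mu]$ for the traceless tensors of shape $\mu$. Modules of exceptional algebras are named by their dimensions. Throughout, $n=p+q$ and $1\le p\le q$. The *Cartan product* of two irreducible modules is the irreducible module whose highest weight is the sum of theirs.

**Theorem 3.2.** *Up to isomorphism, the $\mathfrak m$-modules that are irreducible under $\mathfrak h$ are the trivial one-dimensional module and the following pairwise non-isomorphic modules.*

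(1) *In the group case:*

- *$V=U$, for every non-trivial irreducible $\mathfrak k$-module $U$, with $W=(U\otimes\mathbb C)\oplus(\mathbb C\otimes U)$;*
- *$V=S^2U$, with $W=U\otimes U$, where $U$ is the natural module of $\mathfrak{sl}_n$ or $\mathfrak{sp}_{2n}$;*
- *$V=\Lambda^2U$, with $W=U\otimes U$, where $U$ is $\mathbb C^n$, $S^2\mathbb C^n$ or (for $n\ge3$) $\Lambda^2\mathbb C^n$ for $\mathfrak{sl}_n$, the natural module of $\mathfrak{so}_n$, a half-spin module of $\mathfrak{so}_{10}$, or the module $27$ of $E_6$.*

*In the last two items, $U$ runs through all isomorphism classes obtained by identifying $\mathfrak k$ with one of these algebras in any way.*

(2) *For simple $\mathfrak g$, the modules given by the table below, which is read as follows.*

- *An entry $\lambda$ in column* A *gives $V=U_\lambda$, with $W=U_\lambda\oplus U_{\sigma\lambda}$.*
- *For an entry $\lambda$ in column* B*, the module $W=U_\lambda$ has exactly two $\mathfrak h$-summands, and each of them is a module $V$. If the entry is marked $\dagger$, their Cartan product is a third one, with $W=U_{2\lambda}$.*
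- *An entry $\lambda\to V$ in column* C *gives the single module $V$, with $W=U_\lambda$.*

| $\mathfrak g,\ \mathfrak h$ | A | B | C |
|---|---|---|---|
| $\mathfrak{sl}_n,\ \mathfrak s(\mathfrak{gl}_p\oplus\mathfrak{gl}_q)$ | | $\omega_k^\dagger$ if $\min(p,k,n-k)=1$ | $\omega_k\to$ middle summand, if $\min(p,k,n-k)=2$ |
| $\mathfrak{sl}_n,\ \mathfrak{so}_n$ $(n=3$ or $n\ge5)$ | $\omega_k$ $(2k<n)$ | $\omega_1+\omega_{n-1}$; $\omega_{n/2}$ ($n$ even) | $\omega_2+\omega_{n-2}\to[2,1,1]$ $(n\ne3,6)$ |
| $\mathfrak{sl}_{2n},\ \mathfrak{sp}_{2n}$ $(n\ge3)$ | $a\omega_1$ $(a\ge1)$ | $(\omega_1+\omega_{2n-1})^\dagger$; $\omega_3^\dagger$ $(n=3)$ | $\omega_n\to P^{n-2}$ $(n=4,5)$ |
| $\mathfrak{so}_n,\ \mathfrak{so}_{n-1}$ $(n\ge5)$ | $a\omega_{n/2}$ ($a\ge1$, $n$ even) | $(\Lambda^k)^\dagger$ $(1\le k\le\frac n2-1)$; spin$^\dagger$ ($n$ odd) | |
| $\mathfrak{so}_n,\ \mathfrak{so}_p\oplus\mathfrak{so}_q$ $(p\ge2,\ n\ge5)$ | $\omega_{n/2}$ ($p,q$ odd) | $\omega_1^\dagger$ $(p\ge3)$; spin ($n$ odd); both half-spins ($p,q$ even), marked $\dagger$ iff $p\le4$ | $\omega_1\to\mathbb C^q$ $(p=2)$; $\Lambda^2\to\mathfrak m$ $(p\ge3)$ |
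| $\mathfrak{so}_{2n},\ \mathfrak{gl}_n$ $(n\ge5)$ | | $\omega_1^\dagger$ | half-spin $\to$ middle summand (both for $n=5$; $\Lambda^{\rm odd}\mathbb C^6$ for $n=6$) |
| $\mathfrak{sp}_{2n},\ \mathfrak{gl}_n$ $(n\ge3)$ | | $\omega_1$ | $\omega_2\to\mathfrak{sl}_n$ |
| $\mathfrak{sp}_{2n},\ \mathfrak{sp}_{2p}\oplus\mathfrak{sp}_{2q}$ $(n\ge3)$ | | $\omega_1^\dagger$; $\omega_n^\dagger$ $(p=1)$ | $\omega_k\to\mathbb C^2\otimes P^{k-1}$ $(p=1,\ 1<k<n)$; $\omega_2\to\mathfrak m$ $(p\ge2)$; $\omega_n\to\mathbb C^4\otimes P^{q-1}$ $(p=2)$ |
| $G_2,\ A_1A_1$ | | $7$ | $14\to\mathfrak m$ |
| $F_4,\ B_4$ | | $52^\dagger$ | $26\to16$ |
| $F_4,\ A_1C_3$ | | $26$ | $52\to\mathfrak m$ |
| $E_6,\ D_5\oplus\mathbb C$ | | | $27\to16$; $27^*\to16^*$ |
| $E_6,\ A_1A_5$ | | $27^\dagger$; $(27^*)^\dagger$ | $78\to\mathfrak m$ |
| $E_6,\ F_4$ | | $78^\dagger$ | |
| $E_6,\ C_4$ | $27$ | $78$ | $650\to315$ |
| $E_7,\ E_6\oplus\mathbb C$ | | | |
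| $E_7,\ A_1D_6$ | | $56^\dagger$ | $133\to\mathfrak m$ |
| $E_7,\ A_7$ | | $56$; $133$ | |
| $E_8,\ A_1E_7$ | | | $248\to\mathfrak m$ |
| $E_8,\ D_8$ | | $248$ | $3875\to1920$ |

The proof occupies 3.4–4.6. The number of symmetric structures on a given irreducible bundle is the number of times its fiber occurs in the theorem. Comparing the entries for each $\mathfrak m$ gives the following.

**Corollary 3.3.** *An irreducible $\mathfrak h$-module extends to an $\mathfrak m$-module in at most two ways up to isomorphism, with the following exceptions.*

- *There are three extensions for the tangent modules of the spheres of dimension at least $3$, of the group $\mathrm{Sp}_4$, and of $\mathrm{Sp}_8/\mathrm{Sp}_4\times\mathrm{Sp}_4$.*
- *There are three extensions for $\mathbb C^4$ over $\mathrm{SO}_6/\mathrm{SO}_2\times\mathrm{SO}_4$, for $\Lambda^2\mathbb C^4$ over the group $\mathrm{SL}_4$, and for $\Lambda^3\mathbb C^{10}$ over the group $\mathrm{Spin}_{10}$.*
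- *There are four extensions for the tangent modules of the group $\mathrm{Spin}_8$ and of $\mathrm{SO}_8/\mathrm{SO}_4\times\mathrm{SO}_4$.*

**3.4. The cases covered by Dynkin's results.** If $W^-$ is irreducible under $\mathfrak h$, the reduced module $W$ is graded-irreducible. By Clifford theory there are two possibilities.

(i) $W=U_\lambda\oplus U_{\sigma\lambda}$ with $\sigma\lambda\ne\lambda$, and $W^-\cong U_\lambda$ as an $\mathfrak h$-module.

(ii) $W=U_\lambda$ with $\sigma\lambda=\lambda$. Then $W$ has exactly two gradings, obtained from each other by exchanging the two *halves* $W^\pm$. They are non-isomorphic by Schur's lemma.

Dynkin determined all irreducible modules of simple Lie algebras that stay irreducible under a proper subalgebra ([Dy52]; see also [Se87], [Te88]). We use three statements from this work.

- For simple $\mathfrak g$, the non-trivial modules that are irreducible under a symmetric subalgebra are those of column A and their conjugates under $\sigma$.
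- The irreducible $\mathfrak k$-modules $U\ne\mathbb C$ with $S^2U$, resp. $\Lambda^2U$, irreducible are those listed in part (1).
- A tensor product of two non-trivial irreducible $\mathfrak k$-modules is reducible.

This settles the group case and possibility (i).

From now on $\mathfrak g$ is simple and $\lambda=\sigma\lambda\ne0$. Both halves of $U_\lambda$ are non-zero, since $\mathfrak m$ acts non-trivially. We call $\lambda$, or $U_\lambda$, *admissible* if one half is irreducible. We call $\lambda$ *basic* if it is the sum of one $\sigma$-orbit of fundamental weights.

**Lemma 3.5.** *An admissible weight is either basic or equal to $2\mu$, where $\mu$ is basic and both halves of $U_\mu$ are irreducible. In the second case exactly one half of $U_{2\mu}$ is irreducible, and it is the Cartan product of the halves of $U_\mu$.*

**Proof.** Let $G$ be simply connected, with $\sigma$-stable Borel subgroup $B$. By the Borel–Weil theorem, $U_\lambda$ is a space of regular functions on $G$ transforming on the right by a character of $B$. We grade it by $f\mapsto f\circ\sigma$. Multiplication $U_\mu\times U_\nu\to U_{\mu+\nu}$ respects the gradings and has no zero divisors.

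Let $E_\lambda$ and $O_\lambda$ be the spaces of even and of odd vectors annihilated by the positive root vectors of $\mathfrak h$. Their dimensions are the numbers of irreducible summands of the two halves. If $\lambda=\mu+\nu$ with $\mu,\nu$ non-zero, dominant and $\sigma$-invariant, then
$$E_\mu E_\nu+O_\mu O_\nu\subset E_\lambda,\qquad E_\mu O_\nu+O_\mu E_\nu\subset O_\lambda .$$

Suppose $\lambda$ is admissible. Then $E_\mu,O_\mu,E_\nu,O_\nu$ are lines, spanned by $f,f',g,g'$, say. The non-constant function $f/f'$ is a multiple of $g'/g$ if $\dim E_\lambda=1$, and a multiple of $g/g'$ if $\dim O_\lambda=1$. These cannot both hold. So a non-basic weight never has two irreducible halves, and it follows that $\mu$ and $\nu$ are basic.

The function $f/f'$ is right invariant under the parabolic subgroups attached to $\mu$ and to $\nu$. If $\mu\ne\nu$, their supports are disjoint and these subgroups generate $G$, a contradiction. Thus $\lambda=2\mu$. Finally, $f^2,f'^2\in E_\lambda$ are linearly independent, and $ff'\in O_\lambda$. ∎

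We call the half of $U_{2\mu}$ containing $ff'$ its *mixed half*. It is the intersection of $U_{2\mu}\subset S^2U_\mu$ with $U_\mu^+\otimes U_\mu^-$.

**Lemma 3.6.** *Let $I$ be a connected $\sigma$-stable set of simple roots and $\mathfrak g_I$ the corresponding simple subalgebra. Assume that $\sigma$ and $\lambda$ are non-trivial on $\mathfrak g_I$. If $\lambda$ is admissible, then so is its restriction to $(\mathfrak g_I,\sigma)$.*

**Proof.** Let $\mathfrak u$ be the nilradical of the standard parabolic subalgebra of type $I$. The $\mathfrak u$-invariants of $U_\lambda$ form a graded subspace, which is the irreducible $\mathfrak g_I$-module with the restricted highest weight. Its highest weight vectors for $\mathfrak h\cap\mathfrak g_I$ are annihilated by all positive root vectors of $\mathfrak h$. So each of its two non-zero halves has at most as many summands as the corresponding half of $U_\lambda$. ∎

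## 4. The admissible weights

We go through Cartan's list; the pairs of small rank omitted from the table are isomorphic to pairs that appear in it. By Lemma 3.5 it suffices to examine the basic weights, and then the mixed halves for the entries of column B. The classical branching rules that we use can be found in [GW09].

**4.1. Pairs of Hermitian type.** The eigenvalues of $z$ on $U_\lambda$ form an unbroken string, and its eigenspaces belong alternately to the two halves. The two extreme eigenspaces are irreducible. So $\lambda$ is admissible exactly when there are two eigenvalues, or three with an irreducible middle eigenspace. The quadrics are treated in 4.2.

For $\mathfrak{sl}_n$, the module $\Lambda^k=\bigoplus_i\Lambda^i\mathbb C^p\otimes\Lambda^{k-i}\mathbb C^q$ has $1+\min(p,k,n-k)$ eigenspaces, all irreducible. For $k=1$ the mixed half is $\mathbb C^p\otimes\mathbb C^q$, and dually for $k=n-1$. For $p=1$ the interlacing rule shows that $U_{2\omega_k}$ has exactly three summands.

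For $\mathfrak h=\mathfrak{gl}_n$, the module $\Lambda^k$ of $\mathfrak{so}_{2n}$ and the module $P^k$ of $\mathfrak{sp}_{2n}$ have $k+1$ eigenspaces. The middle one is $\mathfrak{gl}_n$ in the adjoint module. It is $\mathfrak{sl}_n$ in $U_{2\omega_1}$ for $\mathfrak{so}_{2n}$, and in $P^2$ for $\mathfrak{sp}_{2n}$. The half-spin modules are $\Lambda^{\rm even}\mathbb C^n$ and $\Lambda^{\rm odd}\mathbb C^n$ up to a character, with $\lfloor n/2\rfloor+1$ and $\lceil n/2\rceil$ irreducible eigenspaces.

For the fundamental modules of $E_6$ the numbers of eigenvalues are $3,3,4,5,4,3$, and for $E_7$ they are $3,4,5,7,6,5,4$. The middle eigenspace of the adjoint module is $\mathfrak h$, which is reducible. This leaves $27=1+16+10$ and its dual.

**4.2. The pairs $(\mathfrak{so}_n,\mathfrak{so}_p\oplus\mathfrak{so}_q)$.** The basic modules are among the $\Lambda^k$ with $k\le\frac n2-1$, the spin module ($n$ odd), and the half-spin modules ($p,q$ even). The last two kinds have exactly two summands. We have
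$$\Lambda^k=\bigoplus_{i=0}^{\min(p,k)}\Lambda^i\mathbb C^p\otimes\Lambda^{k-i}\mathbb C^q\qquad(k\le n/2), \tag{4.1}$$
graded by the parity of $i$.

Let $p=1$. Each basic module has two summands. By the interlacing rule, the module of doubled highest weight has three, so its mixed half is irreducible.

Let $p\ge2$. Both halves of (4.1) are reducible if $p,k\ge3$. The same holds if $p=2$ and $k\ge2$, since $\mathbb C^2$ splits. This leaves $k=1$, and $k=2$ with $p\ge3$, as in the table. For $p\ge3$ the mixed half of $U_{2\omega_1}$ is $\mathbb C^p\otimes\mathbb C^q$. For odd $n$, doubling the spin weight gives $\Lambda^{(n-1)/2}$, which has just been excluded.

For even $p,q$, doubling a half-spin weight gives an eigenspace of the Hodge operator on $\Lambda^{n/2}$. This operator exchanges the terms $i$ and $p-i$ of (4.1). So the eigenspace has one summand for each $i<p/2$ and two for $i=p/2$. It is therefore admissible exactly for $p=2,4$.

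**4.3. The pairs $(\mathfrak{sp}_{2n},\mathfrak{sp}_{2p}\oplus\mathfrak{sp}_{2q})$.** The Lefschetz decomposition $\Lambda\mathbb C^{2n}=\bigoplus P^k\otimes S^{n-k}\mathbb C^2$ and the Clebsch–Gordan rule give, with $l=n-k$,
$$P^k=\bigoplus P^{p-a}\otimes P^{q-b}.$$
The sum runs over $0\le a\le p$ and $0\le b\le q$ with $|a-l|\le b\le a+l$ and $a+b+l$ even. It is graded by the parity of $a$, and $a$ takes $1+\min(p,k)$ consecutive values. So admissibility requires $\min(p,k)\le2$.

If $\min(p,k)=2$, the value $a=p-1$ must admit only one $b$. This happens exactly for $k=2$ and for $k=n$. If $k=1$, there are two summands. If $p=1$, the value $a=0$ always admits one $b$, and $a=1$ admits only one exactly for $k=1,n$.

The mixed half of $U_{2\omega_1}$ is $\mathfrak m$. For $p=1$, the symplectic interlacing rule shows that $U_{2\omega_n}$ consists of the $\mathfrak{sp}_{2n-2}$-types $[2^{n-2},j]$, $j=0,1,2$, with multiplicity $j+1$. The mixed half is the term $j=1$, that is, $\mathbb C^2\otimes[2^{n-2},1]$, which is irreducible.

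**4.4. Outer involutions of $\mathfrak{sl}_N$.** The basic weights are $\mu_k=\omega_k+\omega_{N-k}$ for $2k<N$, and $\omega_{N/2}$. Identify $\mathbb C^N$ with its dual by the form defining $\mathfrak h$. Then $U_{\mu_k}$ and $U_{2\mu_1}$ are the kernels of the surjective contractions
$$\Lambda^k\otimes\Lambda^k\to\Lambda^{k-1}\otimes\Lambda^{k-1},\qquad S^2\otimes S^2\to\mathbb C^N\otimes\mathbb C^N .$$
Their halves are the symmetric and the skew part under exchange of the two factors. The halves of $U_{\mu_1}$ are $\mathfrak h$ and $\mathfrak m$, both irreducible in our range. The mixed half of $U_{2\mu_1}$ is its skew part.

(a) *The case $\mathfrak h=\mathfrak{so}_n$.* For $0\le b\le k$, the module $U_{\mu_k}$ contains the non-zero module $[2^{k-b},1^{2b}]$, with sign $(-1)^b$. So $k\ge3$ is excluded. For $k=2$ the symmetric half is reducible, and the skew half is $[2,1,1]$, which is irreducible exactly when $n\ne6$. The skew half of $U_{2\mu_1}$ is $[3,1]+[2]$.

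For even $n$, the module $\Lambda^{n/2}$ has two summands. If $n=6$, then $S^2\Lambda^3=U_{2\omega_3}\oplus\mathfrak{sl}_6$, and the product of the two halves of $\Lambda^3$ is $10\otimes10^*=1+15+84$. So the mixed half is $1+84$. By Lemma 3.6, applied to the middle five nodes, $2\omega_{n/2}$ is not admissible for any $n\ge6$.

(b) *The case $\mathfrak h=\mathfrak{sp}_{2n}$.* Here the contractions reverse the symmetry type. Since $\Lambda^2(S^2)=[3,1]+S^2$, the skew half of $U_{2\mu_1}$ is $[3,1]$. The halves of $U_{\mu_2}$ are $S^2(P^2)$ and $[2,1,1]+P^2$, both reducible. For $k>2$ we delete $k-2$ nodes at each end of the diagram; then $\mu_k$ restricts to $\mu_2$, and Lemma 3.6 excludes it.

The module $\Lambda^n=\bigoplus_jP^{n-2j}$ is graded by the symplectic star operator, whose sign alternates with $j$. There are two summands for $n=3$, three for $n=4,5$, and at least four for $n\ge6$. For $n=3$ we have $P^3\otimes P^1=[2,1,1]+P^2$, and $P^2$ belongs to the summand $\mathfrak{sl}_6$ of $S^2\Lambda^3$. So the mixed half of $U_{2\omega_3}$ is irreducible.

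**4.5. Exceptional pairs: small modules.** We use the following branching rules [MP81], which can also be reproduced with the programs of [EW11]. Summands are recorded by their dimensions only, and a bar separates the halves. For inner $\sigma$ the halves are distinguished by the center of $H$. For $650\subset27\otimes27^*$ they are distinguished as in 4.4.

| Pair | Branching rules |
|---|---|
| $G_2,\ A_1A_1$ | $7=(2,2)\mid(1,3)$; $\quad27=(2,2)+(2,4)\mid(1,1)+(1,5)+(3,3)$ |
| $F_4,\ B_4$ | $26=16\mid1+9$; $\quad273=16+128\mid9+36+84$; $\quad324=16+128\mid1+9+44+126$ |
| $F_4,\ A_1C_3$ | $26=(2,6)\mid(1,14)$; $\quad273=(2,6)+(2,64)\mid(1,21)+(1,70)+(3,14)$; $\quad324=(2,14)+(2,64)\mid(1,1)+(1,14)+(1,90)+(3,21)$ |
| $E_6,\ A_1A_5$ | $27=(2,6)\mid(1,15)$; $\quad351=(2,6)+(2,84)\mid(1,21)+(1,105)+(3,15)$; $\quad351'=(2,84)\mid(1,15)+(1,105)+(3,21)$ |
| $E_6,\ F_4$ | $650=26+273\mid1+26+324$ |
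| $E_6,\ C_4$ | $650=315\mid27+308$ |
| $E_7,\ A_1D_6$ | $56=(2,12)\mid(1,32)$; $\quad912=(2,12)+(2,220)\mid(1,352)+(3,32)$; $\quad1463=(2,352)\mid(1,66)+(1,462)+(3,77)$; $\quad1539=(2,32)+(2,352)\mid(1,1)+(1,77)+(1,495)+(3,66)$ |
| $E_7,\ A_7$ | $56=28\mid28$; $\quad912=36+420\mid36+420$; $\quad1463=1+720\mid70+336+336$; $\quad1539=378+378\mid63+720$ |
| $E_8,\ A_1E_7$ | $3875=(2,56)+(2,912)\mid(1,1)+(1,1539)+(3,133)$ |
| $E_8,\ D_8$ | $3875=1920\mid135+1820$ |

Doubling the highest weight of the smallest non-trivial module of $G_2,F_4,E_6,E_7$ gives $27,324,351',1463$, respectively. So these rules decide all the modules shown, together with the corresponding marks $\dagger$.

The adjoint module has the irreducible half $\mathfrak m$, and it belongs to column B exactly when $\mathfrak h$ is simple. In these five cases, $\mathfrak h\otimes\mathfrak m$ decomposes as follows:
$$\begin{aligned}
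B_4:&\quad36\otimes16=16+128+432,\\
F_4:&\quad52\otimes26=26+273+1053,\\
C_4:&\quad36\otimes42=42+315+1155,\\
A_7:&\quad63\otimes70=70+378+378+3584,\\
D_8:&\quad120\otimes128=128+1920+13312 .
\end{aligned}\tag{4.2}$$
Let $\theta$ be the highest root. Then $S^2\mathfrak g=\mathbb C\oplus Y\oplus U_{2\theta}$, where $Y=324,650,1539,3875$ for $F_4,E_6,E_7,E_8$. Removing the left half of $Y$ from (4.2) leaves the mixed half of $U_{2\theta}$. In the order above, it is
$$432,\qquad1053,\qquad42+1155,\qquad70+3584,\qquad128+13312 .$$
So $2\theta$ is admissible exactly for $(F_4,B_4)$ and $(E_6,F_4)$.

**4.6. Exceptional pairs: the remaining basic weights.** For $F_4,E_6,E_7,E_8$ we have $\Lambda^2\mathfrak g=\mathfrak g\oplus X$, where $X$ is the fundamental module of dimension $1274$, $2925$, $8645$, $30380$, respectively. As $\mathfrak h$-modules, its halves are
$$(\Lambda^2\mathfrak h\ominus\mathfrak h)\oplus\Lambda^2\mathfrak m\qquad\text{and}\qquad(\mathfrak h\otimes\mathfrak m)\ominus\mathfrak m .$$
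The first is reducible. The second is reducible by (4.2) if $\mathfrak h$ is simple. It is also reducible if $\mathfrak h$ has two simple ideals $\mathfrak h_i$, since each $\mathfrak h_i\otimes\mathfrak m$ properly contains $\mathfrak m$. This completes $G_2$, $F_4$ and the inner involutions of $E_6$.

For the outer involutions of $E_6$, only $\omega_3+\omega_5$ is left. It restricts to the weight $\mu_2$ of the subalgebra $\mathfrak{sl}_6$. By 4.4 this weight is admissible for neither outer involution of $\mathfrak{sl}_6$, so Lemma 3.6 excludes it.

For $E_7$ and $E_8$, all involutions are inner and all roots are conjugate. We may therefore choose the Borel subalgebra such that $\sigma=-1$ on the root space of $\alpha_1$, and apply Lemma 3.6. For $E_7$, the remaining weights $\omega_4,\omega_5$ restrict to weights of $E_6$ that are admissible for no inner involution. For $E_8$, the remaining weights $\omega_2,\dots,\omega_6$ restrict to weights of $E_7$ that are admissible for no involution. This proves Theorem 3.2. ∎

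**4.7. Final comments.** (1) In [BD09, 6.6] a proof is asked for that treats complex, para-complex and dual numbers together. Theorem 2.1 provides one when $\mathfrak m$ is absolutely irreducible under $\mathfrak h$. Let $j^2$ be any scalar. Suppose $\mathfrak m\oplus j\mathfrak m$ is a Lts extending $\mathfrak m$, such that conjugation is an automorphism and all operators $R(X,Y)$ commute with $j$. The brackets with one entry from $j\mathfrak m$ define a tangent module. They determine the other brackets, by $j$-linearity and the Jacobi identity. By Schur's lemma the isomorphism in Theorem 2.1 is a scalar, so the extension is straight or twisted, whether or not $j$ is invertible.

(2) We have not listed the symmetric structures on general reducible bundles. For a given fiber $V$ there are finitely many up to isomorphism, since $\dim W\le(1+\dim\mathfrak m)\dim V$. However, no bound like that of Corollary 3.3 holds for any simple $\mathfrak m$. The graded modules $S^2\mathfrak g$ and $\Lambda^2\mathfrak g$ both have odd part $\mathfrak h\otimes\mathfrak m$, and only the first has the weight $2\theta$. So the sum of $k$ copies of $\mathfrak h\otimes\mathfrak m$ carries at least $k+1$ symmetric structures.
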